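\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title{Smaller Gaps Between Primes in Joint Sato--Tate Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
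Let $f_1,f_2$ be twist-inequivalent non-CM holomorphic newforms, and let $P_1<P_2<\cdots$ be the primes whose pair of Sato--Tate angles lies in a given box of measure $\delta>0$. We prove that $\liminf_n(P_{n+m}-P_n)\ll\exp(360m/\delta^2)$, with an absolute implied constant. This lowers the exponent $8/3$ of Chentouf, Cossaboom, Goldberg, and Miller to $2$ and removes the dependence on the levels. With a larger absolute constant, and with $\delta$ the density of the set of primes, the bound holds for all pairs of newforms with trivial nebentypus, including CM forms and twists. We also show that no polynomial minorant improves the exponent $2$ at the level of distribution proved here. We reach the exponent $1$ for pairs of CM forms, and for twist-inequivalent non-CM forms under the Lindel\"of hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

For an infinite set of primes $\cP=\{P_1<P_2<\cdots\}$ and $m\in\N$, put
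\[
H_m(\cP):=\liminf_{n\to\infty}(P_{n+m}-P_n).
\]
For the set $\mathbb{P}$ of all primes, the twin prime conjecture predicts that $H_1(\mathbb{P})=2$. Starting from the sieve of Goldston, Pintz, and Y\i ld\i r\i m \cite{GPY}, Zhang \cite{Zhang} showed that $H_1(\mathbb{P})$ is finite. Maynard \cite{Maynard} and Tao then found a multidimensional sieve, with which Maynard obtained $H_m(\mathbb{P})\ll m^3e^{4m}$. The bound $H_1(\mathbb{P})\le246$ of Polymath \cite{Polymath} has recently been lowered; see for instance \cite{Stadlmann}.

We study $H_m$ for sets of primes defined by modular forms. For $j=1,2$, let $f_j(z)=\sum_{n\ge1}a_j(n)e^{2\pi inz}$ be a normalized holomorphic cuspidal newform of weight $k_j\ge2$, level $N_j$, and nebentypus $\omega_j$. Fix a function $\xi_j$ on $(\Z/N_j\Z)^\times$ with $\xi_j^2=\omega_j$, taking $\xi_j=1$ if $\omega_j$ is trivial. By Deligne's bound, for $p\nmid N_j$ we may write
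\[
a_j(p)=2p^{(k_j-1)/2}\xi_j(p)\cos\theta_j(p),\qquad\theta_j(p)\in[0,\pi].
\]
For intervals $I_1,I_2\subseteq[0,\pi]$, let
\[
\cP=\cP_{f_1,f_2,I_1,I_2}:=\{p\nmid N_1N_2:\ \theta_1(p)\in I_1,\ \theta_2(p)\in I_2\}.
\]
If $f_j$ does not have complex multiplication (CM), its angles are equidistributed for the measure $d\ST=\frac2\pi\sin^2\theta\,d\theta$ \cite{BGHT}. Call $f_1,f_2$ \emph{twist-inequivalent} if $f_1$ is not the newform attached to a twist of $f_2$ by a Dirichlet character. For such pairs of non-CM forms, the independence of the two angles goes back to Harris \cite{Harris} and Wong \cite{Wong}. The density of $\cP$ is then
\[
\delta=\ST(I_1)\ST(I_2).
\]

Gillman, Kural, Pascadi, Peng, and Sah \cite{GKPPS} proved bounded gaps for one non-CM elliptic curve and a large class of intervals, with a bound independent of the curve. Chentouf, Cossaboom, Goldberg, and Miller \cite[Theorem 1.1]{CCGM} treated all intervals and two twist-inequivalent non-CM newforms with trivial nebentypus. They proved that
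\begin{equation}\label{eq:old}
H_m(\cP)\ll\frac{N_1N_2}{\varphi(N_1N_2)}\,\frac{m}{\delta^{8/3}}\exp\Big(4581\,\frac{N_1N_2}{\varphi(N_1N_2)}\,\frac{m}{\delta^{8/3}}\Big).
\end{equation}
Our main result reduces both the power of $\delta$ and the constant, and it does not involve the levels. Set
\begin{equation}\label{eq:Delta}
\nu(I):=\max\{\ST(I),|I|/\pi\},\qquad\Delta:=\ST(I_1)\ST(I_2)\nu(I_1)\nu(I_2).
\end{equation}

\begin{theorem}\label{thm:main}
Let $f_1,f_2$ be twist-inequivalent non-CM newforms of weights at least $2$, with any levels and nebentypus characters. If $I_1,I_2\subseteq[0,\pi]$ are intervals of positive length and $m\in\N$, then
\[
H_m(\cP)\ll\exp\Big(\frac{360m}{\Delta}\Big)\le\exp\Big(\frac{360m}{(\ST(I_1)\ST(I_2))^2}\Big),
\]
with an absolute, effectively computable implied constant.
\end{theorem}

The first bound is stronger near the edges of the square. If each $I_j$ has $0$ or $\pi$ as an endpoint, then $\Delta\asymp\delta^{4/3}$.

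At the cost of the numerical constant, the hypotheses on CM and on twists can both be dropped. (Bounded gaps for sets defined by Hecke characters, which govern CM forms, were obtained by Thorner \cite{Thorner}.)

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. Let $f_1,f_2$ be any newforms with trivial nebentypus, and let $I_1,I_2\subseteq[0,\pi]$ be any intervals. Then $\cP$ has a natural density $\delta$ in the primes. If $\delta>0$, then
\[
H_m(\cP)\le\exp(Cm/\delta^2)\qquad(m\in\N).
\]
If moreover both forms have CM, then $H_m(\cP)\le\exp(Cm/\delta)$.
\end{theorem}

One would like the bound $\exp(O(m/\delta))$ for every pair, since this is what the Maynard--Tao sieve gives for a set of density $\delta$ that is as well distributed in progressions as the primes are known to be. We do not prove this unconditionally. The obstacle is that our level of distribution decays with the degree of the $L$-functions involved. Proposition \ref{prop:optimal} shows that, at this level, no other polynomial minorant can improve $1/\Delta$ by more than a constant factor. The Lindel\"of hypothesis removes the obstacle.

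\begin{theorem}\label{thm:LH}
In the setting of Theorem \ref{thm:main}, suppose that for all $a,b\ge0$ and $\eps>0$,
\begin{equation}\label{eq:LH}
L(\tfrac12+it,\Sym^af_1\times(\Sym^bf_2\otimes\chi))\ll_{f_1,f_2,a,b,\eps}(q(1+|t|))^{\eps}
\end{equation}
uniformly in $t\in\R$ and in primitive characters $\chi\Mod q$. Then $H_m(\cP)\ll(m/\delta)e^{4m/\delta}$, with an absolute implied constant.
\end{theorem}

As in \cite{GKPPS,CCGM}, we insert a polynomial minorant into the Maynard--Tao sieve. Two ingredients change. The first is a minorant of degree $O(1/|I_j|)$ in the $j$-th variable that retains a fixed proportion of the Sato--Tate mass wherever the box lies. It is made from a square times a quadratic, a shape familiar from linear programming bounds \cite{CE}; the same kernel appears in the work of Carruth, Elkies, Gon\c{c}alves, and Kelly \cite{CEGK} on Lebesgue measure. The second is a Bombieri--Vinogradov theorem of level $\min\{1/2,2/D\}$ for Rankin--Selberg $L$-functions of degree $D$, in which the moduli may share factors with $N_1N_2$. This level was reached for standard $L$-functions of self-dual representations by Jiang, L\"u, Thorner, and Wang \cite{JLTW}, while the level in \cite{CCGM} is $2/(2D+1)$. Like \cite{CCGM}, we depend on the theorems of Newton and Thorne \cite{NT} and of Harcos and Thorner \cite{HT}.

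\section{Conventions and Notation}

The letters $p$ and $\ell$ are reserved for primes. We write $\1_S$ for the indicator function of $S$, $|I|$ for the length of $I$, and $d_k$ for the $k$-fold divisor function. A sum $\sum^\flat$ runs over squarefree integers, and a sum $\sum^*$ over primitive characters. A finite set $\cH\subset\Z$ is \emph{admissible} if it omits a residue class modulo every prime. The Chebyshev polynomials $U_a(\cos\theta)=\sin((a+1)\theta)/\sin\theta$, $a\ge0$, are orthonormal for $\ST$.

The \emph{mean} of a function $g$ on the primes is $\lim_{x\to\infty}\pi(x)^{-1}\sum_{p\le x}g(p)$. We say that a bounded function $g$ has \emph{level} $\vartheta\in(0,\frac12]$ if, for all $\vartheta'<\vartheta$ and $A>0$,
\begin{equation}\label{eq:level}
\sideset{}{^\flat}\sum_{q\le x^{\vartheta'}}\max_{(v,q)=1}\Big|\sum_{\substack{x<p\le2x\\p\equiv v\Mod q}}g(p)\Big|\ll_{g,\vartheta',A}\frac{x}{(\log x)^A}.
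\end{equation}
No main term is subtracted in \eqref{eq:level}. The functions of level $\vartheta$ form a vector space. Relations between functions on the primes are allowed to fail at finitely many primes.

In Sections \ref{sec:sieve}, \ref{sec:L}, and \ref{sec:BV}, implied constants may depend on all fixed data. Elsewhere they are absolute unless indicated.

\section{A Minorant of Optimal Degree}

By a \emph{polynomial minorant} of $I_1\times I_2$ we mean a finite real sum
\[
F(\theta_1,\theta_2)=\sum_{a,b\ge0}\widehat F(a,b)U_a(\cos\theta_1)U_b(\cos\theta_2)
\]
with $F\le\1_{I_1\times I_2}$ on $[0,\pi]^2$. Let $D(F)$ be the largest value of $(a+1)(b+1)$ for which $\widehat F(a,b)\ne0$. The sieve requires $\widehat F(0,0)>0$, and its outcome depends on $D(F)/\widehat F(0,0)$.

Our construction uses the kernel
\[
K(x):=\Big(\frac{\sin\pi x}{\pi x(1-x^2)}\Big)^2=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}(1+\cos u)e^{ixu}\,du\Big)^2.
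\]
We have $0\le K\le1$ and $K(x)\ll(1+|x|)^{-6}$, and $\int K(x)e^{iux}dx$ vanishes for $|u|\ge2\pi$. Plancherel's theorem gives
\begin{equation}\label{eq:moments}
\int_\R K(x)\,dx=\frac32,\qquad\int_\R x^2K(x)\,dx=\int_\R x^4K(x)\,dx=\frac12,
\end{equation}
and, for $0<u\le2\pi$,
\begin{equation}\label{eq:Khat}
\int_\R K(x)\cos(ux)\,dx=\frac32\Big[\Big(1-\frac u{2\pi}\Big)\frac{2+\cos u}3+\frac{\sin u}{2\pi}\Big]\ge\frac32\cdot\frac{\sin u}u.
\end{equation}
Here we used $(2+\cos u)/3\ge(\sin u)/u$, which holds because $u-3\sin u/(2+\cos u)$ has derivative $(1-\cos u)^2/(2+\cos u)^2$.

Let $I\subseteq[0,\pi]$ have midpoint $c$ and length $2r>0$. Call $I$ \emph{central} if $\cos2c\le0$, and \emph{lateral} otherwise. Put $\tau=1$ in the first case and $\tau=\sqrt2$ in the second, and define
\[
K_I(x):=K(\tau x),\qquad M_I:=\lfloor2\pi\tau/r\rfloor,\qquad B_I:=(M_I+1)\nu(I).
\]
The even part of $x\mapsto\sin^2(c+rx)$ is
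\[
\rho_I(x):=\sin^2c+\cos(2c)\sin^2(rx).
\]
With $\bar\rho_I:=\int_0^1\rho_I(x)\,dx$ we have $\ST(I)=4r\bar\rho_I/\pi$. Finally, set
\[
A_I:=\frac1{2\bar\rho_I}\int_\R K_I(x)\rho_I(x)\,dx,\qquad E_I:=\frac1{2\bar\rho_I}\int_\R\big(\tfrac12-x^2\big)K_I(x)\rho_I(x)\,dx.
\]

\begin{lemma}\label{lem:onedim}
If $I$ is central, then $A_I\ge\frac34$, $E_I\ge\frac18$, and $B_I\le8.16$. If $I$ is lateral, then $A_I\ge\frac9{16\sqrt2}$, $E_I\ge\frac3{16\sqrt2}$, and $B_I\le4\sqrt2+\frac12$.
\end{lemma}

\begin{proof}
Let $s:=\int_0^1\sin^2(rx)\,dx=\frac12\big(1-\frac{\sin2r}{2r}\big)$, so that $\bar\rho_I=\sin^2c+s\cos2c$.

Suppose that $I$ is central. By \eqref{eq:moments} and \eqref{eq:Khat}, we have $\int K(x)\sin^2(rx)\,dx\le\frac32s$. Since $\cos2c\le0$, this gives $\int K\rho_I\ge\frac32\bar\rho_I$, so $A_I\ge\frac34$. Concavity gives $\sin(rx)\ge\frac{2r}\pi\sin\frac{\pi x}2$ on $[0,1]$, whence $s\ge2r^2/\pi^2$. Therefore
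\[
\int_\R\big(\tfrac12-x^2\big)K(x)\sin^2(rx)\,dx\le r^2\int_{x^2\le1/2}\big(\tfrac12-x^2\big)x^2\,dx=\frac{r^2}{15\sqrt2}\le\frac s4.
\]
As $\int(\frac12-x^2)K=\frac14$, we obtain $\int(\frac12-x^2)K\rho_I\ge\frac14\bar\rho_I$, so $E_I\ge\frac18$. Next, with $y=2r$ we have $\ST(I)=(y-\cos2c\sin y)/\pi$, and hence
\[
B_I\le\Big(\frac{4\pi}y+1\Big)\frac{y+\sin y}\pi\le8+\frac{2y}\pi-\frac{2y^2}3+\frac{y^4}{30}.
\]
For $y\le1$, this is at most $8+\frac{2y}\pi-\frac{19}{30}y^2\le8+\frac{30}{19\pi^2}<8.16$. For $1\le y\le\pi$, concavity gives $\frac{2y}3-\frac{y^3}{30}\ge\frac{19}{30}$, so $B_I\le8+(\frac2\pi-\frac{19}{30})\pi<8.02$.

Suppose that $I$ is lateral. By symmetry we may assume that $r\le c<\pi/4$. Then
\[
\bar\rho_I\le\sin^2c+\tfrac13c^2\cos^2c\le\tfrac43\sin^2c.
\]
The bound for $A_I$ follows, because $\rho_I\ge\sin^2c$ and $\int K_I=3/(2\sqrt2)$. If $0<u_0\le\pi/2$, then $|(\sin u)/u|-(\sin u_0)/u_0$ has the sign of $u_0-|u|$. Taking $u_0=r/\sqrt2$, we find that
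\[
\big(\tfrac12-x^2\big)\sin^2(rx)\ge2\sin^2(u_0)\big(\tfrac12-x^2\big)x^2\qquad(x\in\R).
\]
By \eqref{eq:moments}, the right side integrates to zero against $K_I$. Thus
\[
\int_\R\big(\tfrac12-x^2\big)K_I\rho_I\ge\sin^2c\int_\R\big(\tfrac12-x^2\big)K_I=\frac{\sin^2c}{2\sqrt2},
\]
which gives the bound for $E_I$. Lastly, $\nu(I)=2r/\pi<\frac12$, so $B_I\le4\sqrt2+\frac12$.
\end{proof}

\begin{proposition}\label{prop:minorant}
If $I_1,I_2\subseteq[0,\pi]$ have positive length, then $I_1\times I_2$ has a polynomial minorant $F$ with $\widehat F(0,0)>0$ and
\[
\frac{\max\{4,D(F)\}}{\widehat F(0,0)}\le\frac{359.5}\Delta.
\]
\end{proposition}

\begin{proof}
We abbreviate the subscript $I_j$ to $j$. The function $\Phi(x,y):=K_1(x)K_2(y)(1-x^2-y^2)$ satisfies $\Phi\le\1_{(-1,1)^2}$. Define
\[
F(\theta_1,\theta_2):=\sum_{e_1,e_2=\pm1}\ \sum_{n_1,n_2\in\Z}\Phi\Big(\frac{e_1\theta_1+2\pi n_1-c_1}{r_1},\frac{e_2\theta_2+2\pi n_2-c_2}{r_2}\Big).
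\]
The series converges absolutely and uniformly. For $\theta\in[0,\pi]$, the point $e\theta+2\pi n$ can lie in $(0,\pi)$ only if $e=1$ and $n=0$. Hence $F\le\1_{I_1\times I_2}$ on $[0,\pi]^2$. By Poisson summation, $F$ is a trigonometric polynomial of degree at most $M_j$ in $\theta_j$. It is even in each variable, so it is a polynomial minorant. Since $M_j\ge4$,
\[
\max\{4,D(F)\}\le(M_1+1)(M_2+1)=\frac{B_1B_2}{\nu(I_1)\nu(I_2)}.
\]
We unfold the integral for $\widehat F(0,0)$, use that $\Phi$ is even in each variable, and write $1-x^2-y^2=(\frac12-x^2)+(\frac12-y^2)$. This gives
\[
\widehat F(0,0)=\frac{4r_1r_2}{\pi^2}\iint_{\R^2}\Phi(x,y)\rho_1(x)\rho_2(y)\,dx\,dy=\ST(I_1)\ST(I_2)(A_1E_2+A_2E_1).
\]
By Lemma \ref{lem:onedim}, $A_1E_2+A_2E_1$ is at least $\frac3{16}$, $\frac{27}{128\sqrt2}$, or $\frac{27}{256}$ when two, one, or none of the intervals are central. In these cases $B_1B_2/(A_1E_2+A_2E_1)$ is less than $355.2$, $336.9$, and $359.5$, respectively.
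\end{proof}

The proposition is sharp up to an absolute constant, for every box.

\begin{proposition}\label{prop:optimal}
Every polynomial minorant $F$ of $I_1\times I_2$ with $\widehat F(0,0)>0$ satisfies
\[
\frac{D(F)}{\widehat F(0,0)}\ge\frac1{360\Delta}.
\]
\end{proposition}

\begin{proof}
For an interval $I$ with midpoint $c$, we first find $\phi_I:[0,\pi]\to[-1,1]$, equal to $1$ on $I$, such that
\begin{equation}\label{eq:phi}
\int\phi_I(\theta)U_a(\cos\theta)\,d\ST\ne0\quad\Longrightarrow\quad a+1\ge\frac1{6|I|}.
\end{equation}
If $|I|>\frac12$, take $\phi_I=1$. Otherwise let $n=\lfloor1/(2|I|)\rfloor$. By the double angle formula, some $n'\in\{n,2n\}$ has $|\cos n'c|\ge\frac12$. Since $n'|I|/2\le\frac12<\frac\pi6$, the function $\cos n'\theta$ has no zero on $I$. Take $\phi_I=\pm\operatorname{sgn}\cos n'\theta$. This is orthogonal on $[0,\pi]$ to $\cos j\theta$ for $0\le j<n$, while $2U_a(\cos\theta)\sin^2\theta=\cos a\theta-\cos(a+2)\theta$. A nonzero integral in \eqref{eq:phi} therefore forces $3(a+1)\ge a+3\ge n+1>1/(2|I|)$.

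Now $1-\phi_{I_1}(\theta_1)\phi_{I_2}(\theta_2)$ is nonnegative and vanishes on the box, outside of which $F\le0$. Hence
\[
0<\widehat F(0,0)\le\iint F\phi_{I_1}\phi_{I_2}\,d\ST\,d\ST.
\]
Expanding $F$ and using \eqref{eq:phi}, we get $D(F)\ge1/(36|I_1||I_2|)$. It remains to note that $\widehat F(0,0)\le\ST(I_1)\ST(I_2)$, $|I_j|\le\pi\nu(I_j)$, and $36\pi^2<360$.
\end{proof}

The nonconstant terms of $F$ are controlled by the next theorem, which is proved in Section \ref{sec:sym}.

\begin{theorem}\label{thm:cheb}
Let $f_1,f_2$ be as in Theorem \ref{thm:main}, and let $(a,b)\ne(0,0)$. Then the function $U_a(\cos\theta_1(p))U_b(\cos\theta_2(p))$ has level $2/\max\{4,(a+1)(b+1)\}$. Under \eqref{eq:LH}, it has level $\frac12$.
\end{theorem}

\section{Overview of Proof}

\subsection{The Maynard--Tao Sieve}

For a function $G$ supported on the simplex $\{t\in[0,1]^k:\sum t_i\le1\}$, let
\[
\mathcal I(G):=\int G^2\,dt_1\cdots dt_k,\qquad\mathcal J_i(G):=\int\Big(\int G\,dt_i\Big)^2\prod_{j\ne i}dt_j.
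\]
Let $\mathcal M_k$ be the supremum of $\sum_i\mathcal J_i(G)/\mathcal I(G)$ over nonzero smooth $G$. By \cite[Theorem 3.9]{Polymath}, there is an absolute effective constant $c_0>0$ such that
\begin{equation}\label{eq:Mk}
\mathcal M_k\ge\log k-c_0\qquad(k\ge c_0).
\end{equation}
We use the sieve in the following form. For constant $b$, it is essentially contained in \cite[Section 3]{GKPPS}.

\begin{proposition}\label{prop:sieve}
Let $\cP$ be a set of primes and $\cH=\{h_1,\dots,h_k\}$ an admissible set. Suppose that $\1_\cP(p)\ge b(p)+g_0(p)$, where $g_0$ is real and has level $\vartheta$, and $b:\Z\to\R$ has a squarefree period $q_0$. Suppose that for each $i$, the average of $b(v+h_i)$ over the classes $v\Mod{q_0}$ with $(\prod_j(v+h_j),q_0)=1$ is at least $\beta>0$. If
\[
\beta\vartheta\mathcal M_k>2m,
\]
then for every large $x$ there is $n\in(x,2x]$ with $\#((n+\cH)\cap\cP)\ge m+1$.
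\end{proposition}

Below, $\cH_k$ denotes the set of the first $k$ primes exceeding $k$. It is admissible and has diameter $O(k\log k)$.

\subsection{Bounded Gaps}

\begin{theorem}\label{thm:tuples}
In the setting of Theorem \ref{thm:main}, let $\cH$ be any admissible set of size $k\ge\exp(359.5m/\Delta+c_0+1)$. Then for every large $x$ there is $n\in(x,2x]$ with $\#((n+\cH)\cap\cP)\ge m+1$.
\end{theorem}

\begin{proof}
Take $F$ from Proposition \ref{prop:minorant}, and let $b=\beta=\widehat F(0,0)$. By Theorem \ref{thm:cheb}, the function $g_0(p)=F(\theta_1(p),\theta_2(p))-\beta$ has level $\vartheta=2/\max\{4,D(F)\}$. Since $\beta\vartheta\ge2\Delta/359.5$, the bound \eqref{eq:Mk} gives $\beta\vartheta\mathcal M_k>2m$. Now apply Proposition \ref{prop:sieve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:tuples} to $\cH_k$ with $k$ as small as permitted. Then
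\[
H_m(\cP)\ll k\log k\ll\frac m\Delta\exp\Big(\frac{359.5m}\Delta\Big)\ll\exp\Big(\frac{360m}\Delta\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LH}]
Let $k=\lceil\exp(4m/\delta+c_0+1)\rceil$, so that $\delta\mathcal M_k>4m$. By the Weierstrass approximation theorem, there are polynomial minorants with $\widehat F(0,0)$ arbitrarily close to $\delta$. Choose one with $\widehat F(0,0)\mathcal M_k>4m$, and argue as above with $\vartheta=\frac12$.
\end{proof}

\subsection{CM Forms and Twists}

For the remaining pairs of forms, $\cP$ may be biased in residue classes. The bias comes from boundedly many characters.

\begin{proposition}\label{prop:degenerate}
In the setting of Theorem \ref{thm:all}, the density $\delta$ exists, and it equals $\ST(I_1)\ST(I_2)$ for twist-inequivalent non-CM forms. For any other pair with $\delta>0$, we have
\[
\1_\cP(p)\ge\beta+\Re\sum_{\chi\in X}c_\chi\chi(p)+g_0(p).
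\]
Here $X$ is a set of at most seven nontrivial primitive Dirichlet characters, $|c_\chi|\le1$, $0<\beta\le1$, and $g_0$ is real and has a level $\vartheta$ with $\beta\vartheta\gg\delta^2$. If both forms have CM, one may take $\beta\vartheta\gg\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:main}, we may assume that the inequality in Proposition \ref{prop:degenerate} holds. Suppose that the conductor $q_\chi$ of some $\chi\in X$ is not squarefree. For squarefree $q$ we have $q_\chi\nmid q$, so $\chi$ sums to zero over the reduced classes modulo $\operatorname{lcm}(q,q_\chi)$ above any given reduced class modulo $q$. By the classical Bombieri--Vinogradov theorem, $\chi$ has level $\frac12$, and we absorb its term into $g_0$. Thus we may assume that $b:=\beta+\Re\sum c_\chi\chi$ has the squarefree period $q_0=\operatorname{lcm}_{\chi\in X}q_\chi$.

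Let $k=\lceil\exp(C_1m/(\beta\vartheta))\rceil$, with $C_1$ a large absolute constant. For each $\chi\in X$, choose a prime $\ell_\chi\mid q_\chi$. Let $T\le k^{14}$ be the product of those $\ell_\chi$ that are at most $k^2$, and take the admissible set $\cH=T\cdot\cH_k$.

Consider the average of $\chi(v+h_i)$ over the classes $v$ in Proposition \ref{prop:sieve}. By the Chinese remainder theorem, it is a product of local averages, each of modulus at most $1$. The component of $\chi$ at $\ell=\ell_\chi$ is nontrivial. If $\ell\le k^2$, then $\ell$ divides every $h_j$, so the local average at $\ell$ is zero. If $\ell>k^2$, then at most $k$ classes are excluded, so it has modulus at most $k/(\ell-k)\le1/(k-1)$. The average of $b(v+h_i)$ is therefore at least $\beta-7/(k-1)\ge\beta/2$.

By \eqref{eq:Mk}, we have $\frac12\beta\vartheta\mathcal M_k>2m$. Proposition \ref{prop:sieve} now gives $H_m(\cP)\ll k^{15}\log k$, and both bounds follow.
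\end{proof}

\subsection{Structure of the Paper}

Section \ref{sec:sieve} contains the proof of Proposition \ref{prop:sieve}. In Section \ref{sec:L} we state a general Bombieri--Vinogradov theorem, Theorem \ref{thm:BV}, and prove a moment estimate. In Section \ref{sec:sym} we deduce Theorem \ref{thm:cheb} and Proposition \ref{prop:degenerate}. Theorem \ref{thm:BV} is proved in Section \ref{sec:BV}.

\section{Proof of the Sieve Proposition}\label{sec:sieve}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Choose $\vartheta'<\vartheta$ and a smooth $G$ with $\beta\vartheta'\sum_i\mathcal J_i(G)>2m\,\mathcal I(G)$. By averaging, there is a class $v\Mod{q_0}$ with $(\prod_j(v+h_j),q_0)=1$ and
\[
\sum_ib(v+h_i)\mathcal J_i(G)\ge\beta\sum_i\mathcal J_i(G).
\]
Put $R=x^{\vartheta'/2}$ and $W=\prod_{p\le\log\log\log x}p$. For large $x$ we have $q_0\mid W$, and $v$ lifts to a class $v_0\Mod W$ with $(\prod_j(v_0+h_j),W)=1$. In this proof, $n$ runs over the integers in $(x,2x]$ that are congruent to $v_0$ modulo $W$.

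Maynard \cite[Proposition 4.1, Lemmas 6.2 and 6.3]{Maynard} constructs real numbers $\lambda_{d_1,\dots,d_k}\ll(\log x)^k$, supported where $d_1\cdots d_k$ is squarefree, coprime to $W$, and at most $R$, such that the weights $w_n=(\sum_{d_j\mid n+h_j\,\forall j}\lambda_{d_1,\dots,d_k})^2$ satisfy
\[
\sum_nw_n=(\mathcal I(G)+o(1))\mathfrak S,\qquad\sum_n\1_{\mathbb P}(n+h_i)w_n=\Big(\frac{\vartheta'}2\mathcal J_i(G)+o(1)\Big)\mathfrak S.
\]
Here $\mathfrak S=\varphi(W)^kW^{-k-1}x(\log R)^k\gg x$.

Let $E(q)$ be $1$ plus the summand of \eqref{eq:level} for $g=g_0$, so that $E(q)\ll x/q$ for $q\le x$. On expanding $w_n$, each nonempty term restricts $n$ to one class modulo a squarefree $q\le WR^2$, and each $q$ occurs at most $d_{3k}(q)$ times. If the corresponding class of $n+h_i$ is not reduced, it contains no primes in our range. Therefore
\begin{align*}
\sum_{n+h_i\text{ prime}}g_0(n+h_i)w_n&\ll(\log x)^{2k}\sideset{}{^\flat}\sum_{q\le WR^2}d_{3k}(q)E(q)\\
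&\ll(\log x)^{2k}\Big(x\sum_{q\le x}\frac{d_{3k}(q)^2}q\Big)^{1/2}\Big(\sideset{}{^\flat}\sum_{q\le WR^2}E(q)\Big)^{1/2}=o(x),
\end{align*}
by \eqref{eq:level}. Since $b(n+h_i)=b(v+h_i)$, we conclude that
\[
\sum_n\Big(\sum_i\1_\cP(n+h_i)-m\Big)w_n\ge\Big(\frac{\beta\vartheta'}2\sum_i\mathcal J_i(G)-m\,\mathcal I(G)+o(1)\Big)\mathfrak S>0
\]
for large $x$. As $w_n\ge0$, the proposition follows.
\end{proof}

\section{Rankin--Selberg $L$-functions}\label{sec:L}

\subsection{Standard Properties}

Let $\mathfrak T_d$ be the set of cuspidal automorphic representations of $\GL_d(\mathbb A_{\mathbb Q})$ that have central character of finite order and are tempered at every place. We identify $\mathfrak T_1$ with the primitive Dirichlet characters. For $\pi\in\mathfrak T_d$, let $q_\pi$ be its conductor, $\widetilde\pi$ its dual, and $\lambda_\pi(n)$ its Dirichlet coefficients.

Fix $\pi\in\mathfrak T_d$ and $\pi'\in\mathfrak T_{d'}$, and put $D=dd'$. We recall the following facts; see \cite[Section 3]{HT} and \cite[Section 2]{LRS}. The function $L(s,\pi\times\pi')=\sum\lambda(n)n^{-s}$ is an Euler product of degree $D$, and $\lambda(p)=\lambda_\pi(p)\lambda_{\pi'}(p)$ for $p\nmid q_\pi q_{\pi'}$. By temperedness, its local roots have modulus at most $1$ and its gamma factor has no pole in $\Re s>0$. So the coefficients of $L$ and $1/L$ are bounded by $d_D(n)$, and the coefficients $\Lambda_{\pi\times\pi'}(n)$ of $-L'/L$ are bounded by $D\Lambda(n)$.

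If $\chi$ is primitive with conductor $q>1$ coprime to $q_\pi q_{\pi'}$, then
\[
L_\chi(s):=L(s,\pi\times(\pi'\otimes\chi))=\sum_{n\ge1}\lambda(n)\chi(n)n^{-s}.
\]
This function is entire, because $\pi'\otimes\chi$ is ramified at the primes dividing $q$ and $\widetilde\pi$ is not. It has polynomial growth in vertical strips, its conductor is $O(q^D)$, and its gamma factor depends on $\chi$ only through $\chi(-1)$. The functional equation reads $L_\chi(z)=\gamma_\chi(z)\overline{L_\chi(1-\bar z)}$, where $\gamma_\chi$ is holomorphic in $\Re z<1$. By Stirling's formula,
\begin{equation}\label{eq:gamma}
\gamma_\chi(z)\ll(q(1+|\Im z|))^{D(1/2-\Re z)}\qquad(|\Re z|\le\tfrac12).
\end{equation}

\subsection{Coefficients at Primes}

Let $X(\pi,\pi')$ be the set of primitive Dirichlet characters $\chi$ with $\pi'\otimes\chi\cong\widetilde\pi$. It is finite, since such $\chi$ are unramified outside $q_\pi q_{\pi'}$ and $\chi^d$ is determined by the central characters. The next result is \cite[Theorem 2.1]{HT} over $\mathbb Q$, summed against $\chi$ and with the higher prime powers removed.

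\begin{theorem}[Harcos and Thorner]\label{thm:HT}
Let $A>0$. Uniformly for primitive $\chi$ of conductor at most $(\log x)^A$,
\[
\sum_{p\le x}\lambda_\pi(p)\lambda_{\pi'}(p)\chi(p)\log p=\1_{X(\pi,\pi')}(\chi)\,x+O\Big(\frac x{(\log x)^A}\Big).
\]
In particular, $\lambda_\pi\lambda_{\pi'}\chi$ has mean $1$ if $\chi\in X(\pi,\pi')$, and mean $0$ otherwise.
\end{theorem}

In Section \ref{sec:BV} we prove the following.

\begin{theorem}\label{thm:BV}
The function
\[
g(p)=\lambda_\pi(p)\lambda_{\pi'}(p)-\sum_{\psi\in X(\pi,\pi')}\overline\psi(p)
\]
has level $2/\max\{4,D\}$. It has level $\frac12$ if the Dirichlet twists of $L(s,\pi\times\pi')$ satisfy the Lindel\"of bound as in \eqref{eq:LH}.
\end{theorem}

\subsection{A Second Moment}

For $Q\ge2$, let $\mathcal X(Q)$ be the set of primitive characters whose conductor lies in $(1,Q]$ and is coprime to $q_\pi q_{\pi'}$. Write $\|u_\chi\|^2=\sum_{\chi\in\mathcal X(Q)}|u_\chi|^2$. The large sieve \cite[Chapter 27]{Davenport} states that
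\begin{equation}\label{eq:LS}
\Big\|\sum_{n\le y}a_n\chi(n)\Big\|^2\ll(Q^2+y)\sum_{n\le y}|a_n|^2.
\end{equation}
We apply it to infinite series by splitting them into dyadic blocks and using the triangle inequality.

\begin{lemma}\label{lem:moment}
For $j\in\{0,1\}$, $t\in\R$, and $\eps>0$,
\[
\|L_\chi^{(j)}(\tfrac12+it)\|\ll(Q+Q^{D/4})Q^\eps(1+|t|)^D.
\]
Under the Lindel\"of bound, the term $Q^{D/4}$ may be omitted.
\end{lemma}

\begin{proof}
Let $\eps$ be small. By Cauchy's formula, it suffices to bound $\|L_\chi(s)\|$ for $s=\sigma+it$ with $|\sigma-\frac12|\le\eps$, allowing a factor $Q^{O(\eps)}$. The conditional statement then follows from the Phragm\'en--Lindel\"of principle.

For the unconditional statement we use Ramachandra's reflection method \cite{Ramachandra}. With $Y=Q^{D/2}$,
\[
L_\chi(s)=\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{n^s}e^{-n/Y}-\frac1{2\pi i}\int_{\Re w=-3/4}\gamma_\chi(s+w)\sum_{n\ge1}\frac{\overline{\lambda(n)\chi(n)}}{n^{1-s-w}}\,\Gamma(w)Y^w\,dw.
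\]
By \eqref{eq:LS}, the first sum has norm $\ll(Q^2+Y)^{1/2}Q^{O(\eps)}$. Split the second sum at $n=Y$.

The terms with $n>Y$ have norm $\ll(Q^2+Y)^{1/2}Y^{-3/4}Q^{O(\eps)}$. On the same line, \eqref{eq:gamma} gives
\[
\gamma_\chi(s+w)Y^w\ll Y^{3/4}Q^{O(\eps)}(1+|t|)^D(1+|w|)^D.
\]
For the terms with $n\le Y$, we move the contour to $\Re w=-\eps$, crossing no pole. There the sum has norm $\ll(Q^2+Y)^{1/2}Q^{O(\eps)}$, and $\gamma_\chi(s+w)Y^w\ll Q^{O(\eps)}(1+|t|)^D(1+|w|)^D$. Minkowski's inequality and the decay of $\Gamma(w)$ finish the proof.
\end{proof}

\section{Symmetric Powers and CM Forms}\label{sec:sym}

\subsection{Symmetric Powers}

Let $\pi_j$ be the unitary cuspidal representation attached to $f_j$. By Deligne's theorem, applied to $f_j$ and its twists, $\pi_j\in\mathfrak T_2$. If $f_j$ is non-CM, then Newton and Thorne \cite[Part II, Theorem A]{NT} proved that $\Sym^a\pi_j$ is a cuspidal automorphic representation for every $a\ge1$. Its local components are the symmetric powers of those of $\pi_j$, so $\Sym^a\pi_j\in\mathfrak T_{a+1}$. Its coefficient at $p\nmid N_j$ is $\xi_j(p)^aU_a(\cos\theta_j(p))$.

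\begin{proof}[Proof of Theorem \ref{thm:cheb}]
We claim that $X(\Sym^a\pi_1,\Sym^b\pi_2)$ is empty. Otherwise $a=b\ge1$, and comparing the absolute values of coefficients gives $U_a(\cos\theta_1(p))^2=U_a(\cos\theta_2(p))^2$. Equivalently,
\[
\sum_{i=0}^aU_{2i}(\cos\theta_1(p))=\sum_{i=0}^aU_{2i}(\cos\theta_2(p)).
\]
Here $U_{2i}(\cos\theta_j(p))$ is the coefficient of the self-dual representation $\Sym^{2i}\pi_j\otimes\omega_j^{-i}$. Multiply by $U_2(\cos\theta_1(p))$ and take means using Theorem \ref{thm:HT}. The left side has mean $1$, so $\Sym^2\pi_1\otimes\omega_1^{-1}\cong\Sym^2\pi_2\otimes\omega_2^{-1}$. By Ramakrishnan \cite[Theorem 4.1.2]{Ramakrishnan}, cuspidal representations of $\GL_2$ with the same adjoint lift differ by an idele class character. In our case its square has finite order, so it is a Dirichlet character. This contradicts twist-inequivalence and proves the claim.

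Expanding $\overline\xi_1^{\,a}\overline\xi_2^{\,b}$ in characters $\psi$ modulo $N_1N_2$, we write $U_a(\cos\theta_1)U_b(\cos\theta_2)$ as a linear combination of the functions $\lambda_{\Sym^a\pi_1}\lambda_{\Sym^b\pi_2\otimes\psi}$. By the claim, Theorem \ref{thm:BV} applies to each of them with nothing subtracted.
\end{proof}

\subsection{The Remaining Pairs}

From now on the nebentypus characters are trivial. Suppose that $f_j$ has CM by the field $\mathbb K_j$, with quadratic character $\eta_j$. Then $\pi_j$ is induced from a unitary Hecke character $\Xi_j$ of $\mathbb K_j$ of infinite order. At a good inert prime, $\theta_j(p)=\pi/2$. At the two primes above a good split prime, $\Xi_j$ takes the values $e^{\pm i\theta_j(p)}$. In particular, the Galois conjugate of $\Xi_j$ is $\Xi_j^{-1}$. For $b\ge1$, the character $\Xi_j^b$ induces a representation $\pi_j^{(b)}\in\mathfrak T_2$, attached to a CM newform, with
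\[
\lambda_{\pi_j^{(b)}}(p)=(1+\eta_j(p))\cos(b\theta_j(p)).
\]

\begin{proof}[Proof of Proposition \ref{prop:degenerate}]
If $f_j$ is non-CM, let $\Omega_j=[0,\pi]$ and $z_j(p)=\theta_j(p)$, and call the representations $\Sym^a\pi_j$ ($a\ge0$) \emph{basic}. If $f_j$ has CM, let $\Omega_j$ be $[0,\pi]$ together with an isolated point $*$. Put $z_j(p)=\theta_j(p)$ at split primes and $z_j(p)=*$ at inert primes, and call $1$, $\eta_j$, and $\pi_j^{(b)}$ ($b\ge1$) basic. In both cases the coefficients of the basic representations are functions of $z_j(p)$, and their real span $\mathcal A_j$ is dense in $C(\Omega_j,\R)$.

By Theorem \ref{thm:HT}, every element of $\mathcal A_1\otimes\mathcal A_2$ has a mean. Hence $(z_1(p),z_2(p))$ has a limiting distribution. Each marginal is either $\ST$, or $d\theta/2\pi$ plus a mass $\frac12$ at $*$. The subset of $\Omega_1\times\Omega_2$ defining $\cP$ thus has null boundary, and $\delta$ exists. For twist-inequivalent non-CM forms, the claim in the preceding proof shows that the distribution is $\ST\times\ST$. Up to symmetry, two cases remain.

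\emph{Case 1: $f_1$ is non-CM, and $f_2$ is a twist of $f_1$ or has CM.} If $\pi_2=\pi_1\otimes\psi$, then $\psi^2=1$, and $\theta_2(p)$ equals $\theta_1(p)$ or $\pi-\theta_1(p)$ according to the sign of $\psi(p)$. We then let $\mathcal A$ be the real span of $1$ and $\psi$. If $f_2$ has CM, let $\psi=\eta_2$ and $\mathcal A=\mathcal A_2$. For $a\ge1$, no twist of $\Sym^a\pi_1$ is a character or comes from a CM form. By Theorems \ref{thm:HT} and \ref{thm:BV},
\begin{equation}\label{eq:indep}
U_a(\cos\theta_1(p))G(p)\ \text{ has mean $0$ and level }\frac1{a+1}\qquad(a\ge1,\ G\in\mathcal A).
\end{equation}

Split $\cP$ according to the sign of $\psi(p)$. Each part has the form $\{p\in S:\theta_1(p)\in J\}$, where $J$ is an interval and $S$ is $\{\psi=1\}$, $\{\psi=-1\}$, or $\{\eta_2=1,\ \theta_2\in I_2\}$. By \eqref{eq:indep}, this part has density $\ST(J)\sigma$, where $\sigma$ is the density of $S$. Choose a part with $\ST(J)\sigma\ge\delta/2$.

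Apply Proposition \ref{prop:minorant} to $J\times[0,\pi]$ and integrate out the second variable. We obtain $F=\sum_{a\le M}\widehat F(a)U_a(\cos\theta)\le\1_J$, where $M\ge1$ and $\widehat F(0)/(M+1)\gg\ST(J)^2$. Let $\eps=\widehat F(0)\sigma/4$. There is $G\in\mathcal A$ with mean at least $\sigma/2$ such that
\[
0\le G\le\min\{1,\1_S+\eps\}.
\]
Indeed, take $G=(1\pm\psi)/2$ for the first two kinds of $S$, and use uniform approximation for the third. Then $F(\theta_1)G-\eps\le\1_\cP$.

Write $G=u_0+u_1\psi+G_1$, where $G_1$ is a combination of the $\lambda_{\pi_2^{(b)}}$ (zero in the case of a twist), and $u_1=0$ if $\psi$ is trivial. Then $\sigma/2\le u_0\le1$ and $|u_1|\le1$, and $G_1$ has level $\frac12$ by Theorem \ref{thm:BV}. By \eqref{eq:indep}, the required inequality holds with
\[
\beta=\widehat F(0)u_0-\eps\ge\widehat F(0)\sigma/4,\qquad c_\psi=\widehat F(0)u_1,\qquad\vartheta=1/(M+1).
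\]
Moreover, $\beta\vartheta\gg\ST(J)^2\sigma\gg\delta^2$.

\emph{Case 2: both forms have CM.} By uniform approximation, there is $g\in\mathcal A_1\otimes\mathcal A_2$ with $-1\le g\le\1_\cP$ and mean $\beta\ge\delta/2$. All basic representations have degree at most $2$, so Theorem \ref{thm:BV} gives $g=\sum_\chi c_\chi\chi+g_0$ with $g_0$ of level $\frac12$. Here $\overline\chi$ runs over the elements of the sets $X(\pi,\pi')$, with $\pi$ basic for $f_1$ and $\pi'$ basic for $f_2$. By Theorem \ref{thm:HT}, $c_\chi$ is the mean of $g\overline\chi$. Thus $|c_\chi|\le1$, and the trivial character has coefficient $\beta$. After taking real parts, it remains to show that at most eight characters occur, counting the trivial one.

Pairs of degree $1$ contribute only the group generated by $\eta_1,\eta_2$. Any other character satisfies $\pi_2^{(b)}\otimes\chi\cong\widetilde\pi_1^{(a)}$ for some $a,b\ge1$. A newform of weight at least $2$ has at most one CM field, so in that event $\mathbb K_1=\mathbb K_2$ and $\eta_1=\eta_2$. Base change to this field gives $\chi\circ\mathrm{Norm}=\Xi_1^{\pm a}\Xi_2^{-b}$. Galois conjugation fixes the left side and inverts the right side. So this character is one of the at most four elements of order dividing $2$ in the group generated by $\Xi_1,\Xi_2$. Each of these equals $\chi\circ\mathrm{Norm}$ for at most two $\chi$, and the identity accounts for $1$ and $\eta_1$. This gives at most eight characters in all.
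\end{proof}

\section{Bombieri--Vinogradov}\label{sec:BV}

We use the contour integral method of Gallagher \cite{Gallagher} together with Vaughan's identity \cite{Vaughan}. As in \cite{JLTW}, the gain comes from averaging the linear terms over the moduli.

\begin{proof}[Proof of Theorem \ref{thm:BV}]
Fix $\vartheta'<2/\max\{4,D\}$ and $A>0$, and put $\cL=\log x$. Let $\phi:\R\to[0,1]$ be smooth, supported on $[1,2]$, and equal to $1$ on $[1+\cL^{-A-1},2-\cL^{-A-1}]$, with $\phi^{(j)}\ll_j\cL^{j(A+1)}$. Inserting $\phi(p/x)$ changes the left side of \eqref{eq:level} by $O(x\cL^{-A})$. Let
\[
T(\chi):=\sum_pg(p)\chi(p)\phi(p/x).
\]
These primes exceed every modulus, so $T(\chi)$ depends only on the primitive character inducing $\chi$. We use orthogonality, the bounds $\sum_{k\le x}1/\varphi(kq)\ll\cL/\varphi(q)\ll\cL^2/q$, and a dyadic decomposition. It then suffices to prove that
\begin{equation}\label{eq:goal}
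\frac1Q\sideset{}{^\flat}\sum_{Q/2<q\le Q}\ \sideset{}{^*}\sum_{\chi\Mod q}|T(\chi)|\ll x\cL^{-A-3}\qquad(1\le Q\le x^{\vartheta'}).
\end{equation}

Let $B$ be a constant to be chosen. If $Q\le\cL^B$, then \eqref{eq:goal} follows by partial summation from Theorem \ref{thm:HT} and the classical Siegel--Walfisz theorem, whose main terms cancel.

Suppose that $Q>\cL^B$. We treat the terms of $g$ separately. A term $\overline\psi(p)$ is an instance of $\lambda_\pi(p)\lambda_{\pi'}(p)$ with $D=1$, so we may assume that $g=\lambda_\pi\lambda_{\pi'}$. Since $q$ is squarefree and large, $\chi=\chi_1\chi_2$, where $\chi_1$ has conductor dividing $q_\pi q_{\pi'}$ and $\chi_2\in\mathcal X(Q)$. There are $O(1)$ choices of $\chi_1$. Replacing $\pi'$ by $\pi'\otimes\chi_1$ creates no new ramified prime, so it is enough to bound $Q^{-1}\sum_{\chi\in\mathcal X(Q)}|T(\chi)|$.

Let $V(u)=\phi(u)/\log(xu)$. Below, $c$ denotes constants depending only on $A$ and $D$. The Mellin transform of $V$ satisfies $\widetilde V(\sigma+it)\ll\cL^c(1+|t|)^{-D-2}$ for $\frac12\le\sigma\le2$. Restoring the prime powers, we have
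\[
T(\chi)=\frac1{2\pi i}\int_{\Re s=1+1/\cL}Z_\chi(s)\widetilde V(s)x^s\,ds+O(x^{1/2}),\qquad Z_\chi:=-L_\chi'/L_\chi.
\]
Fix $\eps\in(0,1)$ with $\vartheta'(\max\{1,D/4\}+3\eps)<\frac12$, and let $U=Q^{1+\eps}$. Let $P_\chi$ and $M_\chi$ be the truncations to $n\le U$ of the Dirichlet series for $Z_\chi$ and $1/L_\chi$. Then
\begin{equation}\label{eq:vaughan}
Z_\chi=(Z_\chi-P_\chi)(1-L_\chi M_\chi)+(P_\chi-P_\chi M_\chi L_\chi-M_\chi L_\chi').
\end{equation}

Both factors of the first term have the form $\sum_{n>U}a_n\chi(n)n^{-s}$, with $a_n\ll d_{2D}(n)\log n$ independent of $\chi$. On the line $\Re s=1+1/\cL$, the large sieve \eqref{eq:LS} bounds the norm of a block $y<n\le2y$, $y\ge U$, by
\[
\ll(1+Q^2/U)^{1/2}y^{-1/\cL}(\log y)^c.
\]
Summing over $y=2^jU$ and applying Cauchy--Schwarz, we get
\[
\sum_{\chi\in\mathcal X(Q)}|(Z_\chi-P_\chi)(1-L_\chi M_\chi)|\ll(1+Q^2/U)\cL^c\ll Q^{1-\eps}\cL^c.
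\]

The second term of \eqref{eq:vaughan} is entire, and we move its integral to $\Re s=\frac12$. The Dirichlet polynomials $P_\chi$, $M_\chi$, and $P_\chi M_\chi$ have length at most $U^2$, and $U\ge Q$. By \eqref{eq:LS}, each has norm $\ll UQ^\eps$ on this line. Cauchy--Schwarz and Lemma \ref{lem:moment} give
\[
\sum_{\chi\in\mathcal X(Q)}|P_\chi-P_\chi M_\chi L_\chi-M_\chi L_\chi'|\ll Q^{1+3\eps}(Q+Q^{D/4})(1+|t|)^D.
\]

Integrating these two bounds, we obtain
\[
\frac1Q\sum_{\chi\in\mathcal X(Q)}|T(\chi)|\ll\big(xQ^{-\eps}+x^{1/2}Q^{3\eps}(Q+Q^{D/4})\big)\cL^c.
\]
The first term is $O(x\cL^{-A-3})$ once $B\ge(A+3+c)/\eps$. The second saves a power of $x$, by the choice of $\eps$. This proves \eqref{eq:goal}. Under the Lindel\"of bound, the term $Q^{D/4}$ is absent, and the same argument works for every $\vartheta'<\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris, and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. 47 (2011).

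\bibitem{CEGK} J. Carruth, N. Elkies, F. Gon\c{c}alves, and M. Kelly, \emph{The Beurling--Selberg box minorant problem via linear programming bounds}, arXiv:1702.04579.

\bibitem{CCGM} A. A. Chentouf, C. H. Cossaboom, S. E. Goldberg, and J. B. Miller, \emph{Patterns of primes in joint Sato--Tate distributions}, arXiv:2308.06632.

\bibitem{CE} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. 157 (2003).

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{Gallagher} P. X. Gallagher, \emph{Bombieri's mean value theorem}, Mathematika 15 (1968).

\bibitem{GKPPS} N. Gillman, M. Kural, A. Pascadi, J. Peng, and A. Sah, \emph{Patterns of primes in the Sato--Tate conjecture}, arXiv:1907.08285.

\bibitem{GPY} D. A. Goldston, J. Pintz, and C. Y. Y\i ld\i r\i m, \emph{Primes in tuples I}, Ann. of Math. 170 (2009).

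\bibitem{HT} G. Harcos and J. Thorner, \emph{A new zero-free region for Rankin--Selberg $L$-functions}, arXiv:2303.16889.

\bibitem{Harris} M. Harris, \emph{Potential automorphy of odd-dimensional symmetric powers of elliptic curves and applications}, in Algebra, Arithmetic, and Geometry, Vol. II, Birkh\"auser, 2009.

\bibitem{JLTW} Y. Jiang, G. L\"u, J. Thorner, and Z. Wang, \emph{A Bombieri--Vinogradov theorem for higher rank groups}, arXiv:2104.02711.

\bibitem{LRS} W. Luo, Z. Rudnick, and P. Sarnak, \emph{On Selberg's eigenvalue conjecture}, Geom. Funct. Anal. 5 (1995).

\bibitem{Maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015).

\bibitem{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, I and II, Publ. Math. IH\'ES 134 (2021).

\bibitem{Polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014). Theorem 3.9 of the arXiv version is Theorem 23 in the journal.

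\bibitem{Ramachandra} K. Ramachandra, \emph{A simple proof of the mean fourth power estimate for $\zeta(1/2+it)$ and $L(1/2+it,\chi)$}, Ann. Scuola Norm. Sup. Pisa (4) 1 (1974).

\bibitem{Ramakrishnan} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. 152 (2000).

\bibitem{Stadlmann} J. Stadlmann, \emph{Bounded gaps between primes}, arXiv:2608.31126.

\bibitem{Thorner} J. Thorner, \emph{Bounded gaps between primes in multidimensional Hecke equidistribution problems}, arXiv:1509.04378.

\bibitem{Vaughan} R. C. Vaughan, \emph{Mean value theorems in prime number theory}, J. London Math. Soc. (2) 10 (1975).

\bibitem{Wong} P.-J. Wong, \emph{On the Chebotarev--Sato--Tate phenomenon}, J. Number Theory 196 (2019).

\bibitem{Zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. 179 (2014).

\end{thebibliography}

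\end{document}
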